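\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\D}{\mathfrak D}
\newcommand{\cO}{\mathcal O}
\newcommand{\gsh}{\mathfrak g^\sharp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\title{Weighted universal deformations of Lie atoms}
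\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D15}

\begin{document}
\begin{abstract}
Ran constructed universal deformations for Lie pairs with central sections, and left open whether they exist for general Lie atoms. We show that every Lie atom has a semiuniversal deformation over a filtered ring $R$, with no hypothesis on finiteness or automorphisms. We determine exactly when this deformation is universal, and when Kodaira--Spencer data classify deformations. A semiuniversal deformation in the ordinary sense exists if and only if the filtration of $R$ is the adic one. This can fail for heat atoms. On moduli spaces of stable bundles it fails exactly at the critical level.
\end{abstract}
\maketitle

Lie atoms were introduced by Ran to describe deformations that come with a trivialization of a restricted kind. An atom $\gsh$ consists of a homomorphism $i:\g\to\h^+$ of sheaves of Lie algebras and a $\g$-submodule $\h\subset\h^+$ containing $i(\g)$. It is a \emph{Lie pair} if $\h=\h^+$. The motivating example which is not a pair is the \emph{heat atom} of a line bundle, where $\g$ and $\h$ are the differential operators of order $\le1$ and $\le2$.

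The main theorem of \cite{R}, Theorem 3.3, assumes that $\gsh$ is admissible, with finite-dimensional cohomology, and that the global sections of $\g$ are central. It states that deformations are classified by their Kodaira--Spencer sequences and that, \emph{for a Lie pair}, there is a universal deformation. The remark following it leaves open whether the deformations of a general atom, even a positive one, are represented by a single algebra.

The case of pairs has since become standard. Manetti \cite{M1} and Fiorenza--Manetti \cite{FM} showed that it is governed by an $L_\infty$-structure on the mapping cone, which Merkulov \cite{Me} identified with Ran's Jacobi--Bernoulli complex. So the theories of Schlessinger \cite{S} and Kuranishi \cite{GM} apply to pairs, and also to cosimplicial Lie algebras \cite{FMM}. These results do not reach general atoms. In fact we shall see that the deformation functor of an atom need not have a hull, so that it need not come from any $L_\infty$-algebra.

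The purpose of this paper is to settle the question for all atoms. We attach to an arbitrary atom a filtered, or \emph{weighted}, ring $R$ carrying a semiuniversal deformation. We then replace the hypothesis of central sections by necessary and sufficient conditions for universality and for Kodaira--Spencer classification (Theorem \ref{weighted}). The principal result is Theorem \ref{ordinary}: \emph{an ordinary semiuniversal deformation exists if and only if $R$ is filtered by the powers of its maximal ideal}. Otherwise no family over a noetherian base is even complete. Every quotient of a weighted power series ring in finitely many variables occurs as $R$, so the criterion cannot be tested at any fixed order (Theorem \ref{all}).

The answer to Ran's question is therefore negative, and it is so already for the heat atom of a projective threefold without vector fields. On the other hand, a line bundle on a complex torus has a universal heat deformation exactly when it is nondegenerate, and one on a smooth moduli space of bundles exactly when its level is not critical (Theorem \ref{heat}).

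In \S0 we collect some facts on filtered algebras. In \S1 we introduce weightings of an atom and of its Jacobi--Bernoulli complex, and in \S2 we extend the Kodaira--Spencer formalism to weighted bases. The theorems are proved in \S3.

\setcounter{section}{-1}
\section{Preliminaries}

\subsection{Weighted algebras}
We work over $\C$. A \emph{weighted space} is a vector space $V$ with an exhaustive filtration $0=W_0V\subset W_1V\subset\cdots$. A multilinear map is \emph{weighted} if it sends $W_{n_1}\times\dots\times W_{n_k}$ into $W_{n_1+\dots+n_k}$. A \emph{weighted artin algebra} is a finite-dimensional local algebra $(S,\m)$ with ideals
\[
\m=F^1\supset F^2\supset\cdots,\qquad F^aF^b\subset F^{a+b},\qquad F^n=0\ \ (n\gg0).
\]
A \emph{morphism} is a homomorphism preserving $F$. We call $S$ \emph{adic} if $F^n=\m^n$ for all $n$, or equivalently if $\gr S$ is generated in degree $1$. Ordinary artin algebras are regarded as adic. The terminology is borrowed from the weightings of manifolds in \cite{LM}.

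Put $V(S)=\sum_nW_nV\otimes F^n$. If $(e_j)$ is a basis of $V$ adapted to $W$, with weights $w_j$, then $V(S)=\bigoplus e_j\otimes F^{w_j}$. Thus $x\in V(S)$ has a \emph{symbol} in $\bigoplus_n\gr_nV\otimes\gr^nS$. For a graded homomorphism $\chi:\gr S\to B$ we denote the image of the symbol by
\[
x_\chi\in\bigoplus\nolimits_n\gr_nV\otimes B_n .
\]
Weighted multilinear maps preserve the spaces $V(S)$, and act on symbols through their associated graded maps.

A \emph{complete algebra} is an inverse limit of artin local algebras. It need not be noetherian, and homomorphisms are understood to be continuous. A homomorphism that is injective on tangent spaces is surjective. A complete algebra is \emph{weighted} if it is given closed ideals $F^n$ making all its artin quotients weighted. It is \emph{adic} if these quotients are all adic.

For a weighted space $N$ with adapted basis $(e_j)$, let $\C[[N^*]]=\prod_k(\Sym^kN)^*$. It consists of all formal sums of monomials in the coordinates $\xi_j$. Give $\xi_j$ weight $w_j$, and let $F^n$ consist of the sums of monomials of weight $\ge n$. Then homomorphisms $\C[[N^*]]\to S$ are the elements of $N\otimes\m$, and morphisms are the elements of $N(S)$.

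\subsection{Adjoining roots}
The following lemma allows ordinary algebras to detect weights.

\begin{lemma}\label{roots}
Let $A$ be a weighted artin algebra.

(i) There is an injective morphism from $A$ to an adic artin algebra $S$.

(ii) Let $n\ge2$, $\nu\ge1$, and let $\ell:\gr A\to\C[z]/(z^2)$ be a graded surjection, where $\deg z=n$. Put $\Phi(c)=c_1^n+\dots+c_\nu^n$. Then $S$ can be chosen with graded homomorphisms
\[
\chi_c:\gr S\to\C[t]/(t^{n+1}),\qquad c\in\C^\nu,
\]
which are linear in $c$ on $\gr^1S$, and which restrict on $\gr A$ to $\ell$ followed by $z\mapsto\Phi(c)t^n$.
\end{lemma}

\begin{proof}
We may assume $A\ne\C$. Take a basis $a_1,\dots,a_s$ of $\m_A$ adapted to $F$, with weights $w_j$ and classes $\bar a_j\in\gr A$. For (ii), arrange that $\ell(\bar a_1)=z$ and $\ell(\bar a_j)=0$ for $j>1$. For (i) alone, take $n=w_1$ and $\nu=1$. Set
\[
S=A[t_1,\dots,t_\nu,u_2,\dots,u_s]\big/\big(\Phi(t)-a_1,\ \ t_k^{n+1}\ (k\ge2),\ \ u_j^{w_j}-a_j\ (j\ge2)\big).
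\]
This is free over $A$ on the monomials $t^\alpha u^\beta$ with $\alpha_1<n$, $\alpha_k\le n$, $\beta_j<w_j$. Put
\[
F^pS=\bigoplus F^{p-|\alpha|-|\beta|}A\cdot t^\alpha u^\beta,
\]
where $F^qA=A$ for $q\le0$. Rewriting a monomial by means of the relations does not lower its weight, so this filtration is multiplicative. Hence $S$ is local, $F^1S=\m_S$ and $\m_S^p\subset F^pS$. As $a_j\in\m_S^{w_j}$, the opposite inclusion also holds. This proves (i).

The algebra $\gr S$ is free over $\gr A$ on the same monomials, so it has the same presentation with $\bar a_j$ in place of $a_j$. The prescribed map on $\gr A$, together with $t_k\mapsto c_kt$ and $u_j\mapsto0$, respects the relations and defines $\chi_c$.
\end{proof}

\subsection{Resolutions}\label{res}
On any topological space there is a flabby resolution $V\to V^\bullet$ of sheaves of vector spaces with two properties. It is an exact functor of $V$, and multilinear maps extend to it, with Koszul signs, preserving their identities.

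We recall one construction, of Thom--Whitney type (cf.\ \cite{NA}). Let $\mathcal G$ be the Godement monad and $\Omega_n$ the algebra of polynomial forms on the $n$-simplex. Let $V^\bullet\subset\prod_n\mathcal G^{n+1}(V\otimes\Omega_n)$ consist of the families compatible with faces and degeneracies. Multilinear maps extend factor by factor. Dupont's simplicial contraction of $\Omega_\bullet$ onto the elementary forms \cite{Du} makes $V^\bullet$ homotopy equivalent to the normalized Godement resolution $\mathcal N^\bullet(V)$. The normalized chain complex of the simplicial vector space $\Omega^p_\bullet$ is exact. Splitting it, and writing $B^p_n$ for its boundaries, we get from the Dold--Kan correspondence a natural isomorphism $V^p\simeq\prod_n\mathcal N^n(V\otimes B^p_n)$. So $V^p$ is flabby and is exact in $V$.

\section{Weighted atoms: Basic notions}

The submodule $\h$ enters the deformation theory of an atom through a filtration of $\h^+$, which prescribes the elements allowed at each order. More than one such filtration appears in \cite{R}. In \S1.1 we isolate the one property we need, so that our results apply to all of them. In \S1.2 we carry the filtration over to the Jacobi--Bernoulli complex.

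\subsection{Definition and examples}
Let $\gsh=(\g,\h\subset\h^+,i)$ be a Lie atom on an arbitrary topological space $X$, and put $\fk=\ker i$. (If $\h\to\h^+$ is not injective, we replace $\h$ by its image.) The atom is \emph{pure} if $\fk=0$.

\begin{definition}
A \emph{weighting} of $\gsh$ is a chain of subsheaves $\h=W_1\subset W_2\subset\dots\subset\h^+$ such that, for local sections $a\in\g$ and $b_j\in W_{n_j}$,
\begin{equation}\label{wt}
\sum_{\pi\in\mathfrak S_k}\ad(b_{\pi1})\cdots\ad(b_{\pi k})\,i(a)\ \in\ W_{1+n_1+\dots+n_k}.
\end{equation}
\end{definition}

From now on an atom comes with a weighting. We put $W(S)=\sum W_n\otimes F^nS$.

\begin{examples}\label{stock}
\textbf{A.} For a Lie pair, $W_n=\h$ for all $n$.

\textbf{B.} Every atom has the \emph{bracket weighting}, in which $W_n$ is spanned by the brackets of at most $n$ sections of $\h$. For adic $S$, $W(S)$ is the algebra $\h^+_\m$ of \cite[(2.1.2)]{R}.

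\textbf{C.} Ran's \emph{adjoint filtration} $\h^{[n]}$ is spanned by $\h$ and the $\ad(b)^ki(a)$ with $b\in\h$, $a\in\g$, $k\le n$. Its property \cite[(1.1.4)]{R}, on which the definition of deformations in that paper rests, gives \eqref{wt} both for $W_n=\h^{[n]}$ and for $W_n=\h^{[\max(n-1,1)]}$. With the second choice, $W(S)$ is the space $\h_\m^{[\infty]}$ of \cite[(2.1.3)]{R}.

\textbf{D.} Let $E$ be a line bundle on a complex manifold, and $\D^k$ the sheaf of differential operators of order $\le k$ on $E$. The heat atom is $(\D^1,\D^2\subset\D^\infty)$. The filtrations above are $W_n=\D^{n+1}$ and $W_n=\D^{\max(n,2)}$. Both satisfy \eqref{wt}, because $[\D^k,\D^l]\subset\D^{k+l-1}$. All we say about heat atoms holds for either one.
\end{examples}

Let $C(x)=x/(e^x-1)$ be the Bernoulli function.

\begin{lemma}\label{inv}
If $S$ is a weighted artin algebra, $a\in\g\otimes\m$ and $v\in W(S)$, then $\log(e^{i(a)}e^v)\in W(S)$.
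\end{lemma}

\begin{proof}
The polynomial path $v_s=\log(e^{si(a)}e^v)$ solves $\dot v_s=C(\ad v_s)i(a)$. By \eqref{wt}, the right side lies in $W(S)$ whenever $v_s$ does. Now solve by Picard iteration, which terminates because $\m$ is nilpotent.
\end{proof}

\subsection{Jacobi--Bernoulli complex}
Define a weighted graded space $L=\bigcup W_nL$ by
\[
W_nL^p=\Gamma(\g^p)\oplus\Gamma(W_n^{p-1}).
\]
Note that $L^0=W_1L^0$. For $x=(\phi,\psi)\in L^1\otimes\m$ and $a\in L^0\otimes\m$, put
\begin{align*}
Q(x)&=\big(d\phi+\tfrac12[\phi,\phi],\ \ d\psi+C(\ad\psi)i(\phi)\big),\\
e^a\cdot x&=\big(e^a*\phi,\ \log(e^{i(a)}e^\psi)\big),\qquad e^a*\phi=e^{\ad a}\phi-\frac{e^{\ad a}-1}{\ad a}\,da.
\end{align*}
The equation $Q(x)=0$ says that $\phi$ is a Maurer--Cartan element and that $e^\psi*0=i(\phi)$. So it is preserved by this action of the gauge group $\exp(L^0\otimes\m)$.

The action of $e^a$ is the time-one flow of the vector field
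\[
V_a(x)=\big([a,\phi]-da,\ C(\ad\psi)i(a)\big).
\]
By \eqref{wt}, the homogeneous terms of $Q(x)$ and of $V_a(x)$ are given by weighted multilinear maps. Their linear terms define a differential $\delta$, making $W_nL$ the shifted mapping cone of $\Gamma(\g^\bullet)\to\Gamma(W_n^\bullet)$. Picard iteration gives
\begin{equation}\label{gauge}
e^a\cdot x=x+\delta a+(\text{weighted multilinear terms in $a,x$ of degree $\ge2$, each involving $a$}).
\end{equation}
In particular the gauge group preserves $L^1(S)$. We have $H^0(L)=H^0(\fk)$, and we set
\[
T_n=H^1(W_nL)=\mathbb H^1(X,\g\to W_n),\qquad T_1\subset T_2\subset\dots\subset T_\infty=H^1(L).
\]
These maps are injective because $L^0=W_1L^0$.

Polarizing $Q$, with Koszul signs, defines a coderivation $D$ of $J=\Sym^{>0}(L[1])$. Up to sign conventions it is the restriction of the Jacobi--Bernoulli differential of the pair $(\g,\h^+)$, so $D^2=0$ (\cite[Theorem 1.2.1]{R}, \cite{FM}, \cite{Me}). The products of total weight $\le m$ span a subcomplex and subcoalgebra $J_m$. We obtain complete algebras and a linear map
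\[
R_m(\gsh)=\C\oplus H^0(J_m)^*,\qquad R(\gsh)=\C\oplus H^0(J)^*,\qquad \kappa:T_\infty\to H^0(J),
\]
the last induced by $L[1]\subset J$. For a Lie pair, $J_m$ is Ran's complex. For other atoms he truncates $J$ slightly differently, which does not affect the criterion in Theorem \ref{weighted}(iii).

\section{Weighted deformation theory basics}

This section extends the formalism of \cite[\S2]{R} from adic to weighted bases. In \S2.1 we define deformations and translate them into solutions of $Q=0$. In \S2.2 we define their Kodaira--Spencer sequences.

\subsection{Deformations as torsors}
Let $S$ be a weighted artin algebra. Put $G_S=\exp(\g\otimes\m)$ and $H_S=\exp(\h^+\otimes\m)$.

\begin{definition}
A \emph{$\gsh$-deformation} over $S$ is a right $G_S$-torsor $P$ with a global section $\sigma$ of $P\times^{G_S}H_S$ which locally has the form $\sigma=pe^v$, with $p\in P$ and $v\in W(S)$. An isomorphism is an isomorphism of torsors preserving the sections. A deformation over a weighted complete algebra is a compatible system of isomorphism classes over its artin quotients. A deformation is \emph{ordinary} if its base is adic.
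\end{definition}

By Lemma \ref{inv} the condition on $v$ is independent of $p$. The ordinary deformations are those considered in \cite{R}. As in \cite{M1,FM}, we do not divide further by the right action of $H^0(G_S)$ on $\sigma$; this is the convention under which the normal atom of a submanifold gives the Hilbert scheme. Put $\fk^P=P\times^{G_S}(\fk\otimes S)$, a flat sheaf of $S$-modules. The automorphism group of $(P,\sigma)$ is $\exp H^0(\m\fk^P)$.

\begin{proposition}\label{dict}
The groupoid of $\gsh$-deformations over $S$ is equivalent, naturally in $S$, to that of the solutions $x\in L^1(S)$ of $Q(x)=0$ under the gauge group.
\end{proposition}

\begin{proof}
Put $G^0_S=\exp(\g^0\otimes\m)$. Exactness of $\g\to\g^\bullet$ on stalks, with induction on the powers of $\m$, shows that $s\mapsto s*0$ identifies $G^0_S/G_S$ with the sheaf of Maurer--Cartan elements. Since $G^0_S$ is flabby, its torsors are trivial. Therefore
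\[
\phi\mapsto P_\phi=\{s\in G^0_S: s*0=\phi\}
\]
is an equivalence from global Maurer--Cartan elements to $G_S$-torsors. The same holds for $\h^+$, and $P_\phi\times^{G_S}H_S=P_{i(\phi)}$. A global section of the latter is an element $e^\psi$ with $e^\psi*0=i(\phi)$. Locally $e^\psi=i(s)e^v$, with $s\in P_\phi$ and $v\in\h^+\otimes\m$. Apply Lemma \ref{inv} to $\g^0$ and the $W_n^0$, and note that $W_n^0\cap\h^+=W_n$. We find that $v\in W(S)$ everywhere if and only if $(\phi,\psi)\in L^1(S)$.
\end{proof}

\subsection{Kodaira--Spencer class}
Let $Q(x)=0$. In $J\otimes\m$ we have
\[
D(e^x-1)=Q(x)e^x=0,\qquad D(ae^x)=\pm V_a(x)e^x.
\]
The second formula follows by substituting $x+\epsilon a$ in the first, with $\epsilon$ an odd parameter. With $x_s=e^{sa}\cdot x$ it gives
\[
e^{x_1}-e^{x_0}=\pm D\int_0^1ae^{x_s}\,ds .
\]
So the class of $e^x-1$ is gauge invariant. As $e^x$ is group-like, this class is a homomorphism $\beta(x):R(\gsh)\to S$, natural in $S$.

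If $x\in L^1(S)$, all these expressions lie in $J_m\otimes\m$ modulo $F^{m+1}$. We thus obtain compatible homomorphisms $\beta_m(x):R_m(\gsh)\to S/F^{m+1}$, the \emph{Kodaira--Spencer sequence}. It depends only on the isomorphism class of the deformation, and it determines $\beta(x)$.

\section{Universal deformations}

We first construct, in \S3.1, a semiuniversal deformation over a weighted base. In \S3.2 we determine when the weights can be dispensed with, and in \S3.3 we show that the answer cannot be simplified. Heat deformations are treated in \S3.4.

A deformation $u$ over $R$ is \emph{complete} if every deformation over a weighted artin algebra $S$ is isomorphic to $f^*u$ for some morphism $f:R\to S$. It is \emph{universal} if moreover $f$ is unique. It is \emph{semiuniversal} if $f$ is unique when $\dim S=2$, and if for every surjection $S'\to S$ and deformation $x'$ over $S'$, every morphism inducing $x'|_S$ lifts to one inducing $x'$. For ordinary deformations we use the same words with $R,S,S'$ all adic. We add ``to order $m$'' if only test algebras with $\m^{m+1}=0$ are used.

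\subsection{Weighted bases}

\begin{theorem}\label{weighted}
Every Lie atom $\gsh$ has a deformation $u$ over a weighted complete algebra $R$ with the following properties, where $R_m=R/F^{m+1}$.

(i) $u$ is semiuniversal. The tangent spaces of $R_m$ and $R$ are $T_m$ and $T_\infty$. In particular $R_m$ is finite-dimensional if $T_m$ is.

(ii) $u$ is universal if and only if $H^0(\fk^P)\to H^0(\fk)$ is surjective for every ordinary deformation $(P,\sigma)$ over an artin algebra.

(iii) Ordinary deformations are classified by their Kodaira--Spencer sequences if and only if $\kappa:T_\infty\to H^0(J)$ is injective. In that case $u$ is universal and $R$ is a quotient of $R(\gsh)$.

(iv) If $H^0(\fk)$ is central in $\g$, then $\kappa$ is injective. If $H^0(\fk)=0$, then $R_m=R_m(\gsh)$ for all $m$.
\end{theorem}

For Lie pairs, (i) and (ii) are known consequences of \cite{FM,GM,S}, and our construction is Kuranishi's with weights attached. For positive atoms, the role of a filtration on the deformation ring is already visible in \cite[Corollary 2.2.2]{R}. The deduction of universality in (iii) is akin to \cite[Lemma 3.1]{M2}.

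\begin{proof}
(i) Choose a complement $N$ to $\delta L^0$ in $L^1$ and give it the induced filtration. Let $R$ be the quotient of $\C[[N^*]]$ by the closed ideal generated by the components of $Q|_N$, with the quotient filtration. Morphisms $R\to S$ are the solutions $x\in N(S)$ of $Q(x)=0$. The tautological solution defines $u$, by Proposition \ref{dict}. The tangent space of $R_m$ is $W_mN\cap\ker\delta=T_m$, and likewise for $R$. This gives uniqueness when $\dim S=2$.

For any ideal $I\subset\m$, we claim:
\begin{equation}\label{slice}
x\in N\otimes\m+L^1\otimes I\quad\Longrightarrow\quad e^a\cdot x\in N\otimes\m\ \text{ for some }a\in L^0\otimes I .
\end{equation}
Indeed, suppose the component of $x$ along $\delta L^0$ is $\delta b$ with $b\in L^0\otimes\m^kI$. By \eqref{gauge}, that of $e^{-b}\cdot x$ has coefficients in $\m^{k+1}I$. Now iterate.

Let $S'\to S$ be a surjection with kernel $I$, let $x'\in L^1(S')$ be a solution, and let $f$ induce $x'|_S$. After lifting a gauge transformation, we may assume that $x'$ reduces to the element of $N(S)$ given by $f$. By \eqref{slice} we can move $x'$ into $(N\otimes\m_{S'})\cap L^1(S')=N(S')$ without changing its reduction. This gives the required lift of $f$.

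(ii) Assume the surjectivity. Lifting a basis of $H^0(\fk)$ gives maps $H^0(\fk)\otimes M\to H^0(\fk^P\otimes_SM)$, natural in the finite $S$-module $M$. They are bijective, by flatness and induction on the length of $M$. Taking $M=\m$ and $M=\m/I$, we see that automorphisms of ordinary deformations lift along every quotient $S\to S/I$.

Let $S$ be adic and let $x,x'\in N(S)$ be gauge equivalent solutions. Let $I\subset\m$ be a one-dimensional ideal. By induction on $\dim S$ we have $x\equiv x'$ mod $I$, so the equivalence reduces to an automorphism. Correcting by a lift of it, we get $x'=e^a\cdot x=x+\delta a$ with $a\in L^0\otimes I$. Since $N\cap\delta L^0=0$, we have $x=x'$. Uniqueness over an arbitrary weighted algebra now follows from Lemma \ref{roots}(i).

Conversely, assume uniqueness over adic algebras. Let $x\in N(S)$ be an ordinary deformation and $a\in H^0(\fk)=H^0(L)$. Over $S[\varepsilon]$, with $\varepsilon^2=0$, we have $e^{\varepsilon a}\cdot x\equiv x$ mod $\varepsilon\m$. By \eqref{slice} there is $b\in L^0\otimes\m$ such that $e^{\varepsilon(a+b)}\cdot x\in N(S[\varepsilon])$. By uniqueness this element is $x$. So $e^{\varepsilon(a+b)}$ is an automorphism, and $a+b$ defines a section of $\fk^P$ lifting $a$.

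(iii) The class of $u$ is a homomorphism $\rho:R(\gsh)\to R$ with $\beta(f^*u)=f\circ\rho$. Its tangent map is $\kappa$. If $\kappa$ is injective then $\rho$ is surjective, so $\beta(f^*u)$ determines $f$. With (i), this gives both universality and classification.

Suppose instead that a cocycle $\tau$ represents a nonzero element of $\ker\kappa$. Choose $m$ with $\tau\in W_mL^1$ and $\tau\in D(J_m)$. Then $x=\tau t^m$ is an ordinary deformation over $\C[t]/(t^{m+1})$ with trivial Kodaira--Spencer sequence. Suppose $x=e^a\cdot0$, and let $a_jt^j$ be the lowest term of $a$. If $j<m$, then $\delta a_j=0$, so $e^{a_jt^j}$ fixes $0$ and we may replace $e^a$ by $e^ae^{-a_jt^j}$. We arrive at $\tau=\delta a_m$, a contradiction. So $x$ is nontrivial.

(iv) The space $L'=N\oplus L^{\ge2}$ is closed under $\delta$ and all the brackets, for reasons of degree. Its complex $J(L')$ lies in degrees $\ge0$. So $H^0(J(L'))$ is the kernel of $D$ on $\Sym^{>0}N$. It contains $T_\infty$, and dualizing gives $\C\oplus H^0(J_m(L'))^*=R_m$.

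If $Z=H^0(\fk)$ is central in $\g$, then $\delta$ and all brackets vanish when one argument is in $Z$. So they descend to $L/Z$. As a weighted complex, $L/Z$ is the direct sum of $L'$ and the acyclic complex $L^0/Z\to\delta L^0$ of weight one. Filtering by the number of factors, we see that the composite
\[
J_m(L')\to J_m(L)\to J_m(L/Z)
\]
is a quasi-isomorphism for each $m$, and hence in the limit. Both assertions follow.
\end{proof}

\begin{remark}
When $H^0(\fk)\ne0$, the map $\rho$ can have a kernel even if the sections are central. Take $\g=\cO_X$ on a K3 surface and $\h^+=0$. Then $R=\C$, whereas $H^0(J_2)\supset H^0(\cO_X)\otimes H^2(\cO_X)\neq0$. So in \cite[Theorem 3.3(ii)]{R} the ring $R_m(\gsh)$ must in general be replaced by its quotient $R_m$.
\end{remark}

\subsection{Ordinary bases}
Write $R_\infty=R$.

\begin{theorem}\label{ordinary}
Let $\gsh$ be any Lie atom and let $1\le m\le\infty$.

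(i) If $R_m$ is adic, then $u|_{R_m}$ is an ordinary deformation which is semiuniversal to order $m$.

(ii) If $R_m$ is not adic, then no ordinary deformation is semiuniversal to order $m$, and no ordinary deformation over a noetherian base is complete to order $m$.

(iii) $\gsh$ has an ordinary universal deformation if and only if $R$ is adic and the condition of Theorem \ref{weighted}(ii) holds.
\end{theorem}

The idea for (ii) is to set a generator of $\gr R$ of degree $n\ge2$ equal to a form of degree $n$ which lies in no ideal generated by few linear forms. The argument by which a nonsingular form has this property is familiar from the theory of strength of polynomials \cite{AH}.

\begin{proof}
(i) If $S$ is adic and $\m^{m+1}=0$, the morphisms $R\to S$ are exactly the homomorphisms $R_m\to S$. Apply Theorem \ref{weighted}(i).

(ii) Choose an artin quotient $A$ of $R_m$ which is not adic. Then $\gr A$ has a minimal generator in some degree $n$ with $2\le n\le m$. So there is a graded surjection $\ell:\gr A\to\C[z]/(z^2)$ with $\deg z=n$. Let $u_A\in N(A)$ be the tautological element. The coefficients of its symbol generate $\gr A$, so
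\begin{equation}\label{lambda}
(u_A)_\ell=\lambda z,\qquad 0\ne\lambda\in\gr_nL^1 .
\end{equation}
Apply Lemma \ref{roots}(ii), with $\nu$ to be chosen, and replace $S$ by $S/\m^{n+1}$. The image $x\in L^1(S)$ of $u_A$ is an ordinary deformation, and
\begin{equation}\label{symb}
x_{\chi_c}=\Phi(c)\lambda t^n .
\end{equation}

Suppose an ordinary deformation over $R'$ is complete to order $m$. Then $x=e^a\cdot f^*y$, where $y\in L^1(S_0)$ represents that deformation over an artin quotient $S_0$ of $R'$, and $f:S_0\to S$. The degree-one part of $\chi_c\circ\gr f$ is a tangent vector $\theta(c)$ of $R'$, linear in $c$. As $L^0$ has weight one, $a_{\chi_c}=a_ct$ for some $a_c\in L^0$.

We claim that $\theta(c)=0$ implies $\Phi(c)=0$. Indeed $\gr S_0$ is generated in degree one, so $\theta(c)=0$ gives $(f^*y)_{\chi_c}=0$. By \eqref{gauge}, $(e^a\cdot f^*y)_{\chi_c}$ depends only on $a_{\chi_c}$ and $(f^*y)_{\chi_c}$. So $x_{\chi_c}$ is the symbol of $e^{a_ct}\cdot0$ over $\C[t]/(t^{n+1})$. The coefficient of $t$ in this symbol is $\delta a_c$, which vanishes by \eqref{symb} since $n\ge2$. Thus $da_c=0$ and $i(a_c)=0$. But then $e^{a_ct}\cdot0=0$, and the claim follows from \eqref{symb}.

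Suppose the deformation over $R'$ is semiuniversal, and take $\nu=1$, $c=1$. Comparing coefficients of $t$ in $x_{\chi_1}=(e^a\cdot f^*y)_{\chi_1}$ shows that $\theta(1)$ induces the first-order deformation $-\delta a_1$, which is trivial. Hence $\theta(1)=0$. As $\Phi(1)=1$, this contradicts the claim.

Suppose instead that $R'$ is noetherian, of embedding dimension $r$, and take $\nu>2r$. By the claim, $\Phi$ vanishes on $\ker\theta$. So $\Phi=\sum_{j=1}^rl_jq_j$, with $l_j$ linear and $q_j$ homogeneous of degree $n-1\ge1$. These $2r$ forms have a common zero $c\ne0$, at which $d\Phi$ vanishes. This is impossible for the Fermat form.

(iii) Sufficiency follows from (i) and Theorem \ref{weighted}(ii). Conversely, let $R'$ carry an ordinary universal deformation. By (ii), $R$ is adic. The homomorphism $R'\to R$ inducing $u$ is bijective on tangent spaces, hence surjective. So a homomorphism $f$ from $R$ to an adic artin algebra is determined by $f^*u$. This is all that was used to derive the condition in Theorem \ref{weighted}(ii).
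\end{proof}

If an abstract commutative algebra represents the ordinary deformation functor, so does the inverse limit of its artin local quotients. Thus (iii) answers Ran's question in the form in which he posed it.

\begin{corollary}\label{tests}
(i) If $R$ is adic, then $T_1=T_\infty$.

(ii) If $H^0(W_n/W_{n-1})=0$ for all $n\ge2$, then $R$ is adic.

(iii) Suppose that $T_1=T_\infty$, and that some ordinary deformation over $\C[[t_1,\dots,t_d]]$ maps the tangent space bijectively to $T_1$. Then $R=\C[[t_1,\dots,t_d]]$, with the adic filtration.
\end{corollary}

\begin{proof}
(i) If $R$ is adic, $R$ and $R_1$ have the same tangent space.

(ii) Otherwise we obtain $\lambda\neq0$ as in \eqref{lambda}. Since $z^2=0$, the equation $Q(u_A)_\ell=0$ says that $\lambda$ is a cocycle in $\gr_nL^1$, that is, a section of $W_n/W_{n-1}$.

(iii) By Theorem \ref{weighted}(i) the deformation is induced by a morphism $f:R\to\C[[t_1,\dots,t_d]]$, which is bijective on tangent spaces. As $R$ is a quotient of a power series ring in $d$ variables, $f$ is a ring isomorphism. It preserves filtrations, so $F^nR\subset\m_R^n$.
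\end{proof}

\subsection{Sharpness}

\begin{theorem}\label{all}
Let $A$ be any local quotient of $\C[[\xi_1,\dots,\xi_r]]$, filtered by giving the $\xi_j$ arbitrary weights $w_j\ge1$. Then $A$ is the base of the weighted universal deformation of a pure, locally constant Lie atom on a closed surface of genus $2$. The weighting is the bracket weighting, and it coincides with the adjoint filtration $\h^{[n]}$.
\end{theorem}

\begin{proof}
Let $\fa$ be the Lie algebra with basis $e,x,y_{jk}$ $(1\le k\le w_j)$ and nonzero brackets
\[
[e,y_{jk}]=y_{jk},\qquad [x,y_{jk}]=y_{j,k+1}\quad(k<w_j).
\]
Identify the formal homogeneous space $Y=\exp(\C e)\backslash\exp(\fa)$, by the exponential, with the span of $x$ and the $y_{jk}$. Give $x$ weight $1$ and $y_{jk}$ weight $k$. Taking $\xi_j$ dual to $y_{j,w_j}$, and including the other coordinates among the equations, we can write $A=\cO_Y/(f_1,\dots,f_s)$ as a weighted algebra.

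Let $M$ be the $\fa$-module $\cO_Y^s$, and $M_0\subset M$ the subspace vanishing at the origin. Put
\[
\h^+=\fa\ltimes M,\qquad\g=\C e\ltimes M_0,\qquad\h=\langle e,x,y_{11},\dots,y_{r1}\rangle\oplus M .
\]
The bracket weighting is $W_n=\langle e,x,y_{jk}:k\le n\rangle\oplus M$. It equals $\h^{[n]}$, since $\ad(x+y_{j1})^ke=-y_{jk}$.

The group $H_S$ acts on the right on $Y(S)\times\m^s$. The factor $\exp(\fa\otimes\m)$ acts on $Y(S)$, and $\mu\in M\otimes\m$ acts by $(y,v)\mapsto(y,v+\mu(y))$. The action is transitive and the origin has stabilizer $G_S$. As $M$ is an ideal contained in $W_1$, the subset $G_S\backslash\exp W(S)$ consists of the $(y,v)$ for which $y:\cO_Y\to S$ is a morphism.

Let $\gamma_1=\exp\ad(f)$, where $f=(f_1,\dots,f_s)\in M_0$. Let $\gamma_2$ be the identity on $\fa$ and multiplication by $2$ on $M$. These are automorphisms of the atom. They act on $G_S\backslash H_S$ by
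\[
(y,v)\mapsto(y,v\pm f(y)),\qquad (y,v)\mapsto(y,2v).
\]
The fundamental group of the surface maps onto a free group of rank two, so there is a locally constant atom with monodromy generated by $\gamma_1,\gamma_2$. Since it is pure, its deformations are the global sections of $G_S\backslash\exp W(S)$, that is, the common fixed points. These are the $(y,0)$ with $f(y)=0$, in other words the morphisms $A\to S$.
\end{proof}

For example, let $m\ge2$ and $A=\C[[\xi_1,\xi_2]]/(\xi_2-\xi_1^2)$, with weights $1$ and $m+1$. Then $T_1=T_\infty$, and $R_m=\C[\xi_1]/(\xi_1^2)$ is adic, but $R_{m+1}$ is not. So the atom has an ordinary universal deformation to order $m$, and no ordinary semiuniversal one to order $m+1$.

\subsection{Heat deformations}
We return to Example \ref{stock}D, with $X$ compact and connected. The heat atom is pure, so it always has a weighted universal deformation. The rings $R_m=R_m(\gsh)$ are finite-dimensional, and
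\[
T_1=H^0(\Sym^2T_X),\qquad T_\infty=H^0(\D^\infty/\D^1).
\]
The universal heat deformation mentioned in the last examples of \cite{R} must be understood in this weighted sense, as the next result shows.

\begin{theorem}\label{heat}
(i) If $E$ has a global differential operator of positive order, it has no ordinary semiuniversal heat deformation.

(ii) A line bundle on a complex torus of dimension $n$ has an ordinary universal heat deformation if and only if it is nondegenerate. The base is then smooth of dimension $n(n+1)/2$.

(iii) Let $X$ be the moduli space of stable bundles of rank $\ge2$ and fixed determinant, of degree prime to the rank, on a smooth projective curve $\Sigma$ of genus $g\ge3$. Let $\Theta$ be the ample generator of $\Pic X$. Then $\Theta^l$ has an ordinary universal heat deformation if and only if $l\ne-1$. The base is then the formal deformation space of $\Sigma$.
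\end{theorem}

We need two lemmas. The first is an argument of Hitchin \cite{Hi2}. Let
\[
\mu_k:H^0(\Sym^kT_X)\to H^1(\Sym^{k-1}T_X),\qquad k\ge2,
\]
be the coboundary of the extension $\D^k/\D^{k-2}$, and put $\Lambda=E^2\otimes K_X^{-1}$.

\begin{lemma}\label{mu}
Suppose $T^*X$ is the complement of an analytic set of codimension $\ge2$ in a holomorphic symplectic manifold $\mathcal M$, a dense subset of which is covered by compact Lagrangian complex tori. Suppose the pullback of $\Lambda$ extends to a line bundle on $\mathcal M$ that is nondegenerate on these tori. Then all the $\mu_k$ are injective, and $T_1=T_\infty$.
\end{lemma}

\begin{proof}
A local generator of $\Lambda$ identifies $E$ with $K_X\otimes E^{-1}$, and so defines a transposition on $\D^\infty$. This acts by $(-1)^k$ on symbols of order $k$, hence splits $\D^k/\D^{k-2}$. Multiplying the generator by a unit $\gamma$ conjugates the transposition by $\gamma$. This changes the lift of a symbol $f$ by $\pm\frac12X_f(\log\gamma)$, where $X_f$ is the Hamiltonian field of $f$ on $T^*X$. So if $\mu_k(f)=0$, then $X_f$ lifts to a first-order operator on the pullback of $\Lambda$.

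By Hartogs' theorem, $f$ and this lift extend to $\mathcal M$. As $f$ is constant on each Lagrangian torus, $X_f$ is tangent to it. A vector field on a torus which lifts to a nondegenerate line bundle is zero. So $df=0$, and $f=0$ by homogeneity. Finally, for $k\ge3$ the symbol of a section of $\D^k/\D^1$ lies in $\ker\mu_k$. Hence $T_\infty=T_1$.
\end{proof}

In the second lemma, the construction of heat operators is that of \cite{W,Hi2,GJ}. The additional point is that their integral has the right weights.

\begin{lemma}\label{integrate}
Let $(X_b,E_b)$ be a holomorphic family over a ball $B$, with central member $(X,E)$. Suppose that for all $b$ the Kodaira--Spencer map and the coboundary
\[
T_bB\longrightarrow H^1(\D^1(E_b))\longleftarrow H^0(\Sym^2T_{X_b})
\]
are bijective. Then the completion of the family at $0$ underlies an ordinary heat deformation which maps $T_0B$ bijectively to $T_1$.
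\end{lemma}

\begin{proof}
Let $t_1,\dots,t_d$ be coordinates on $B$. By Grauert's theorem the displayed spaces form isomorphic vector bundles. So the Kodaira--Spencer class of $\partial/\partial t_j$ is the coboundary of a relative quadratic symbol $q_j$, and the $q_j(0)$ are a basis of $T_1$. This means that there is a global operator $\nabla_j$ on the family of line bundles which, in a local trivialization $p$ of the formal family, has the form
\[
\partial/\partial t_j+A_j,\qquad A_j\in\D^2[[t]],
\]
where $A_j$ has symbol $\pm q_j$. The trivializations $p$ form our torsor $P$.

Put $\mathcal E=\sum t_j\,\partial/\partial t_j$ and $A=\sum t_jA_j$. The equation $\mathcal E(U)=-AU$ has a unique solution $U\in\D^\infty[[t]]$ with $U(0)=1$, found degree by degree. It says that $pU$ intertwines $\mathcal E$ with $\sum t_j\nabla_j$. By uniqueness $\sigma=pU$ is independent of $p$, and so is global.

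The element $v=\log U$ satisfies Magnus' equation $\mathcal E(v)=-C(\ad v)A$ \cite{Mg}. Denote homogeneous parts in $t$ by $v_{(n)}$ and $A_{(n)}$. Then $v_{(1)}=-A_{(1)}$ has order $\le2$. We claim that $v_{(n)}$ has order $\le n$ for $n\ge2$. Indeed $v_{(n)}$ is a combination of terms
\[
\ad(v_{(n_1)})\cdots\ad(v_{(n_k)})A_{(j)},\qquad n_1+\dots+n_k+j=n .
\]
By induction such a term has order at most $2+n-j-\#\{s:n_s\ge2\}$. This is at most $n$ unless $j=1$ and all $n_s=1$. In that case the term vanishes, because $[v_{(1)},A_{(1)}]=0$.

So $(P,\sigma)$ is an ordinary deformation for both weightings of Example \ref{stock}D. Its first-order part is $\mp\sum t_jq_j(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heat}]
(i) The cube of the operator gives an element of $T_\infty$ outside $T_1$. Apply Corollary \ref{tests}(i) and Theorem \ref{ordinary}(ii).

For the existence statements it suffices, by Corollary \ref{tests}(iii) and Theorem \ref{ordinary}(iii), to check the hypotheses of the two lemmas.

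(ii) If $E$ is degenerate, a nonzero vector field in the kernel of $c_1(E):H^0(T_X)\to H^1(\cO_X)$ lifts to $\D^1$, and (i) applies.

If $E$ is nondegenerate, Lemma \ref{mu} applies with $\mathcal M=T^*X=X\times\C^n$ and $\Lambda=E^2$. Let $B$ parametrize the nearby tori on which $c_1(E)$ remains of type $(1,1)$. It is an open ball in a Lagrangian Grassmannian, of dimension $n(n+1)/2$, and $E$ extends over it. On each fibre $H^0(T)\to H^1(\cO)$ is bijective, so
\[
H^1(\D^1(E_b))=\ker\big(H^1(T_{X_b})\to H^2(\cO_{X_b})\big)=T_bB .
\]
The coboundary from $H^0(\Sym^2T_{X_b})$ is injective because $\mu_2$ is. It is bijective by dimension.

(iii) We use the following known facts. The variety $X$ is smooth and projective, $\Pic X=\mathbb Z\Theta$, and $K_X=\Theta^{-2}$ \cite{Ra}. Varying $\Sigma$ gives an isomorphism $H^1(T_\Sigma)\simeq H^1(T_X)$ \cite{NR}. The moduli space $\mathcal M$ of stable trace-free Higgs bundles with the given rank and determinant is smooth, quasi-projective and symplectic. Its Hitchin map is proper and surjective, with Lagrangian abelian varieties as general fibres, and $3g-3$ of its components are quadratic \cite{Hi1,Ni}. The complement of $T^*X$ in $\mathcal M$ has codimension $\ge2$ \cite[Theorem II.6]{F}. Finally $H^1(\cO_X)=H^2(\cO_X)=0$ by Kodaira vanishing.

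Here $\Lambda=\Theta^{2l+2}$. If $l=-1$, then $\Lambda$ is trivial, so $\D^2/\D^0$ splits, as in the proof of Lemma \ref{mu}. Since $H^1(\cO_X)=0$, a nonzero quadratic Hitchin Hamiltonian lifts to a global operator, and (i) applies.

Let $l\neq-1$. We have $\Pic\mathcal M=\Pic T^*X=\mathbb Z\Theta$, and $\mathcal M$ carries an ample line bundle. So $\Lambda$ is ample or anti-ample on the general Hitchin fibre, and Lemma \ref{mu} applies. Let $B$ be a small Kuranishi ball for $\Sigma$, over which we extend the determinant. Then $\Theta^l$ extends to the family of moduli spaces, and $H^1(\D^1(E_b))=H^1(T_{X_b})=T_bB$ has dimension $3g-3$. The coboundary is injective because $\mu_2$ is, and its source has dimension at least $3g-3$. So it is bijective.
\end{proof}

\begin{example}\label{igusa}
Here is a counterexample under the hypotheses of \cite{R}. Take a product of three elliptic curves with nonzero $2$-torsion points $\tau_1,\tau_2,\tau_3$. Let $X$ be Igusa's threefold, the quotient by the free action of $(\mathbb Z/2)^2$ generated by
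\[
z\mapsto(z_1+\tau_1,-z_2,-z_3),\qquad z\mapsto(-z_1,z_2+\tau_2,-z_3+\tau_3).
\]
Let $E=\cO_X$. Then $H^0(T_X)=0$, so $H^0(\D^1)=\C$ is central, even in $\D^\infty$. The operator $\partial_1^2$ descends to $X$. So there is no ordinary semiuniversal heat deformation, and no complete one over a noetherian base. The same argument applies to the subatom of operators annihilating $1$. For it $\g=T_X$ has no sections, so it is positive in Ran's sense.

It does not help to narrow the definition by requiring local charts with $v\in\h\otimes\m$, as in \cite[(2.1.8)]{R}. The family $\sigma=\exp(\sum t_j\partial_j^2)$ is of this kind, and is smooth with tangent space $T_1$. If the narrower problem had a semiuniversal deformation, it would therefore be this family. Over $\C[s,t]/(s^2,t^3)$, however, consider $\sigma=e^\psi$ with
\[
\psi=t(\partial_1^2+\partial_2^2)-\tfrac23st^2\,\partial_1\partial_2\partial_3 .
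\]
It is not induced from the family, since all these operators commute and $\psi$ has a term of order three. Yet for the local section $a=sz_1z_2\partial_3$ we have $[\psi,[\psi,a]]=8st^2\partial_1\partial_2\partial_3$, so that
\[
\log(e^ae^\psi)=\psi+a-\tfrac12[\psi,a]+\tfrac1{12}[\psi,[\psi,a]]\in\D^2\otimes\m .
\]
\end{example}

\begin{remark}
In all the cases of Theorem \ref{heat}, $R$ is adic exactly when $T_1=T_\infty$. By Theorem \ref{all} this first-order test is insufficient for general atoms. We do not know whether it suffices for the heat atoms of all compact manifolds.
\end{remark}

\begin{thebibliography}{FMM}
\bibitem[AH]{AH} Ananyan, T., Hochster, M.: Small subalgebras of polynomial rings and Stillman's conjecture. J. Amer. Math. Soc. 33 (2020), 291--309.
\bibitem[Du]{Du} Dupont, J.: Simplicial de Rham cohomology and characteristic classes of flat bundles. Topology 15 (1976), 233--245.
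\bibitem[F]{F} Faltings, G.: Stable $G$-bundles and projective connections. J. Algebraic Geom. 2 (1993), 507--568.
\bibitem[FM]{FM} Fiorenza, D., Manetti, M.: $L_\infty$ structures on mapping cones. Algebra Number Theory 1 (2007), 301--330.
\bibitem[FMM]{FMM} Fiorenza, D., Manetti, M., Martinengo, E.: Cosimplicial DGLAs in deformation theory. Comm. Algebra 40 (2012), 2243--2260.
\bibitem[GJ]{GJ} van Geemen, B., de Jong, A. J.: On Hitchin's connection. J. Amer. Math. Soc. 11 (1998), 189--228.
\bibitem[GM]{GM} Goldman, W., Millson, J.: The homotopy invariance of the Kuranishi space. Illinois J. Math. 34 (1990), 337--367.
\bibitem[Hi1]{Hi1} Hitchin, N.: Stable bundles and integrable systems. Duke Math. J. 54 (1987), 91--114.
\bibitem[Hi2]{Hi2} Hitchin, N.: Flat connections and geometric quantization. Comm. Math. Phys. 131 (1990), 347--380.
\bibitem[LM]{LM} Loizides, Y., Meinrenken, E.: Differential geometry of weightings, arXiv:2010.01643; Singular Lie filtrations and weightings, arXiv:2201.00442.
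\bibitem[Mg]{Mg} Magnus, W.: On the exponential solution of differential equations for a linear operator. Comm. Pure Appl. Math. 7 (1954), 649--673.
\bibitem[M1]{M1} Manetti, M.: Lie description of higher obstructions to deforming submanifolds. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 6 (2007), 631--659.
\bibitem[M2]{M2} Manetti, M.: Cohomological constraint to deformations of compact K\"ahler manifolds. arXiv:math/0105175.
\bibitem[Me]{Me} Merkulov, S.: Operad of formal homogeneous spaces and Bernoulli numbers. Algebra Number Theory 2 (2008), 407--433.
\bibitem[NR]{NR} Narasimhan, M. S., Ramanan, S.: Deformations of the moduli space of vector bundles over an algebraic curve. Ann. of Math. 101 (1975), 391--417.
\bibitem[NA]{NA} Navarro Aznar, V.: Sur la th\'eorie de Hodge--Deligne. Invent. Math. 90 (1987), 11--76.
\bibitem[Ni]{Ni} Nitsure, N.: Moduli space of semistable pairs on a curve. Proc. London Math. Soc. 62 (1991), 275--300.
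\bibitem[Ra]{Ra} Ramanan, S.: The moduli spaces of vector bundles over an algebraic curve. Math. Ann. 200 (1973), 69--84.
\bibitem[R]{R} Ran, Z.: Lie atoms and their deformations. Geom. Funct. Anal. 18 (2008), 184--221; arXiv:math/0412204.
\bibitem[S]{S} Schlessinger, M.: Functors of Artin rings. Trans. Amer. Math. Soc. 130 (1968), 208--222.
\bibitem[W]{W} Welters, G.: Polarized abelian varieties and the heat equations. Compositio Math. 49 (1983), 173--194.
\end{thebibliography}
\end{document}
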